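# Two-dimensional rogue waves of arbitrary height and wave collapse due to time-delayed feedback in cavity nonlinear optics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that time-delayed feedback generates two-dimensional rogue waves in the Lugiato–Lefever model and in a broad-area laser with a saturable absorber, and we find the exact threshold. Above it, an arbitrarily weak smooth perturbation of the homogeneous state grows into a single pulse of arbitrary height, localized in space and time. Below it, no such pulse exists. The threshold does not depend on the delay or on the nonlinear terms. Above threshold, generic solutions of both models have unbounded intensity. In the Kerr cavity an open dense set of initial histories collapses in finite time, and collapse produces an $I^{-2}$ tail in the intensity distribution. The collapse results use the Merle–Raphaël spectral property, whose published two-dimensional proof is numerically assisted.

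**Rogue waves in broad-area cavities with delayed feedback have so far been identified from simulated histograms. Here they are constructed analytically. Once the feedback exceeds the cavity loss, it amplifies transverse waves of arbitrarily short wavelength, and diffraction can focus these waves onto one point. In a laser the result is an endless sequence of ever higher flashes. In a Kerr medium self-focusing takes over and the pulse collapses.**

## I. Introduction

Rogue waves are pulses that rise far above their surroundings and then vanish [1]. Tlidi and Panajotov [2] reported them in two transverse dimensions, in simulations of two cavities with delayed feedback. They found pulses above twice the significant wave height and long-tailed histograms, and suggested that the effect is universal. Numerical studies have also treated fiber cavities with feedback [3], vortex turbulence [4], and lasers with a saturable absorber [5,6]. The linear stability of the delayed Kerr cavity is analyzed in [7]. To our knowledge, there has been no existence proof, exact threshold or tail law for feedback-induced rogue waves.

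Several rigorous results concern related equations. Diffraction alone can focus small but rough data to infinite height, which Bona and Saut proposed as a rogue-wave mechanism [8,9]. Merle and Raphaël described the stable collapse of the nonlinear Schrödinger (NLS) equation [10–12]. That collapse survives boundaries [13], damping [14] and noise [15] when the initial beam is already concentrated. Power-law tails due to collapse were obtained numerically and by scaling arguments in [16]. High-frequency destabilization by a delayed term is known for wave equations [17].

The purpose of this paper is to prove the phenomenon of [2], in a stronger form and at the parameter values used there. The initial perturbation is arbitrarily small in any prescribed Sobolev norm, so the pulse is created by the feedback. Besides the works above, we borrow the description of a focal crossing by NLS scattering [18] and the passage from instability to generic unboundedness by Baire's theorem [19].

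In Section II we treat the Lugiato–Lefever model: its threshold, its rogue waves, their collapse and their statistics. In Section III we treat the laser. We conclude in Section IV.

## II. Lugiato–Lefever model

### A. Model and threshold

After scaling out the positive diffraction coefficient, the model of [2] on the plane $x\in\mathbb R^2$ is

$$\partial_tE=i\nabla^2E-(1+i\theta)E+i|E|^2E+E_i+z[E(t-\tau)-E(t)],\qquad z=\eta e^{i\phi},\tag{1}$$

with $\eta\ge0$ and $\tau>0$. Let $E_S$ be any homogeneous steady state. Then $u=E-E_S$ obeys

$$\mathcal Lu:=\partial_tu-i\nabla^2u+(\kappa+i\omega)u-q\bar u-zu(t-\tau)=\mathcal N(u),\tag{2}$$

where

$$\kappa=1+\eta\cos\phi,\qquad \omega=\theta+\eta\sin\phi-2|E_S|^2,\qquad q=iE_S^2,$$
$$\mathcal N(u)=i(2E_S|u|^2+\bar E_Su^2+|u|^2u).$$

Fix any integer $m\ge4$. Initial histories lie in $X=C([-\tau,0];H^m)$. The method of steps gives a unique maximal solution, which depends continuously on the history. It continues as long as $\|u\|_\infty$ is bounded, and also as long as $\|u\|_{H^1}$ is bounded [20]. We use the standard Strichartz estimates and local NLS theory [21].

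**Definition.** A *$(B,\varepsilon,T)$-rogue wave* is a solution on $-\infty<t\le T$ such that:

- (a) $\|u(t)\|_{H^m}\to0$ exponentially as $t\to-\infty$, and $\|u(t)\|_2\le\varepsilon$ for all $t$;
- (b) $|u(0,0)|>B$;
- (c) $|u(t,x)|<\varepsilon$ whenever $|t|+|x|\ge\varepsilon$.

By (a), a time shift makes its initial history as small as we wish in $X$.

**Theorem 1.** *If $\eta>\kappa$, then $(B,\varepsilon,T)$-rogue waves exist for all $B,\varepsilon,T>0$. If $\eta<\kappa$, there is no $(1,\varepsilon,T)$-rogue wave for sufficiently small $\varepsilon$.*

The threshold condition reads

$$\eta(1-\cos\phi)>1 .$$

For the phase $\phi=3\pi/4$ of [2], the critical strength is $2-\sqrt2\approx0.586$. The value used there, $\eta=0.7$, lies above it.

### B. Linear analysis

Assume $\eta>\kappa$. Let $\nu_0>0$ solve $\nu_0+\kappa=\eta e^{-\nu_0\tau}$, and put $\sigma=3\nu_0/4$.

Fix an integer $n_*\ge0$. We work on the windows $J_n=[(n-\frac12)\tau,(n+\frac12)\tau]$, $n\le n_*$. For a small length $h$, set

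$$\|f\|_{m,p}=\sum_{|l|\le m}h^{|l|}\|\partial^lf\|_{L^p},\qquad\text{so that}\quad \|f\|_\infty\le Ch^{-1}\|f\|_{m,2}.$$

Constants $C$ never depend on $h$.

Put $\rho=|k|^2+\omega$. On the components $e^{ik\cdot x+pt}$ of $(u,\bar u)$, the operator $\mathcal L$ acts as the matrix

$$\begin{pmatrix}d_+&-q\\-\bar q&d_-\end{pmatrix},\qquad d_+=p+i\rho+\kappa-ze^{-p\tau},\quad d_-=p-i\rho+\kappa-\bar ze^{-p\tau}.\tag{3}$$

A focusing wave is echoed at every multiple of $\tau$. The first lemma shows that all the echoes but one can be made negligible.

**Lemma 1.** *Let $\hat g\in C_c^\infty(\mathbb R^2\setminus\{0\})$, $g_h=h^{-1}g(\cdot/h)$ and $\delta>0$. There are numbers $A_n$, independent of $h$, with*

$$|A_0-1|+\sum_{n\le n_*,\,n\ne0}|A_n|e^{-\sigma n\tau}<\delta,\tag{4}$$

*and for small $h$ there is a solution of $\mathcal Lu^h=0$ such that, for $t\in J_n$,*

$$u^h=A_ne^{i(t-n\tau)\nabla^2}g_h+e_n,\qquad \|e_n\|_{m+2,\infty}\le Che^{\sigma t},\quad\|e_n\|_{m+2,2}\le Ce^{\sigma t}.\tag{5}$$

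*Proof.* Put $p=\nu-i\rho$ and $\psi=\phi+\rho\tau$. Then $d_+=\nu+\kappa-\eta e^{i\psi-\nu\tau}$. At $\psi=0$ this has the simple root $\nu_0$. The root continues to a nonconstant analytic function $\nu(\psi)$ on a small closed interval $J$ around $0$, on which $\operatorname{Re}\nu>\sigma$.

For $|k|\sim1/h$ and bounded $\nu$ we have $d_-=-2i\rho+O(1)$. Suppose $\psi\in J$ modulo $2\pi$. By Rouché's theorem, $d_+d_-=|q|^2$ has a root $p=\nu(\psi)-i\rho+O(h^2)$. Its null vector is $(1,\zeta)$ with $\zeta=\bar q/d_-=O(h^2)$.

Take a smooth $2\pi$-periodic function $\chi$ supported in $J$ modulo $2\pi$. Define

$$u^h=\int\big(Y+\overline{\zeta Y}\big)\frac{dk}{(2\pi)^2},\qquad Y=\chi(\psi)\hat g_h(k)e^{ik\cdot x+pt}.$$

This is an exact solution, and $\|u^h\|_{m+2,2}\le Ce^{\sigma t}$. Since $\|\hat g_h\|_1\le C/h$, dropping $\zeta$ and the correction to $p$ changes it by $O(he^{\sigma t})$ in $\|\cdot\|_{m+2,\infty}$.

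Now expand $\chi(\psi)e^{\nu(\psi)t}=\sum_jc_j(t)e^{ij\psi}$. The simplified solution becomes

$$\sum_jC_j(t)\,e^{i(t-j\tau)\nabla^2}g_h,\qquad C_j=c_je^{ij\phi-i\omega(t-j\tau)}.$$

Two integrations by parts in $\psi$ give $\sum_j(|C_j|+|C_j'|)\le Ce^{\sigma t}$. The dispersive estimate is

$$\|e^{it\nabla^2}g_h\|_{m+2,\infty}\le Ch^{-1}(1+|t|/h^2)^{-1}.\tag{6}$$

Hence, on $J_n$, the terms with $j\ne n$ total $O(he^{\sigma t})$. Replacing $C_n(t)$ by $A_n=C_n(n\tau)$ costs the same amount. This proves (5), with

$$A_n=\frac1{2\pi}\int_J\chi(\psi)w(\psi)^nd\psi,\qquad w=e^{\nu\tau-i\psi+i\phi}=\frac z{\nu+\kappa}.$$

It remains to choose $\chi$. We claim that the sequences $(A_n)_{n\le n_*}$ are dense in $\ell^1$ with weight $e^{-\sigma n\tau}$.

Suppose that a sequence with $|\beta_n|\le Ce^{-\sigma n\tau}$ annihilates all of them. Then $\sum_{n\le n_*}\beta_nw^n$ vanishes on the arc $w(J)$. This Laurent series converges in $|w|>e^{\sigma\tau}$, a region that contains the arc. Hence every $\beta_n$ is zero. The Hahn–Banach theorem gives the claim, and (4) follows. ∎

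Long waves may grow faster than $u^h$, through Turing or Hopf instabilities. We control them with a Lyapunov–Perron inverse of $\mathcal L$. Define

$$\|r\|_{\mathcal X}=\sup_ne^{-\sigma n\tau}\big(\|r\|_{L^\infty(J_n;m,2)}+\|r\|_{L^4(J_n;m,4)}\big),$$
$$\|F\|_{\mathcal Y}=\sup_ne^{-2\sigma n\tau}\|F\|_{L^1(J_n;m,2)+L^{4/3}(J_n;m,4/3)} .$$

**Lemma 2.** *There is a real-linear map $\mathcal R:\mathcal Y\to\mathcal X$, bounded uniformly in $h$, with $\mathcal L\mathcal RF=F$.*

*Proof.* The construction commutes with derivatives, so we may take $m=0$. Extend $F$ by zero beyond $J_{n_*}$ and put

$$r_1=\int_{-\infty}^te^{(t-t')(i\nabla^2-1)}F(t')\,dt'.$$

Strichartz estimates bound $r_1$ in $\mathcal X$ and give $\|r_1(t)\|_2\le C\min(e^{2\sigma t},1)\|F\|_{\mathcal Y}$. The residual $F_1=F-\mathcal Lr_1$ is a linear combination of $r_1$, $\bar r_1$ and $r_1(t-\tau)$. Thus $e^{-\sigma't}F_1\in L^2_{t,x}$ for every $\sigma'\in(\nu_0,2\sigma)$.

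On the line $\operatorname{Re}p=\sigma'$,

$$|d_\pm|\ge\sigma'+\kappa-\eta e^{-\sigma'\tau}>0,\qquad\max|d_\pm|\ge|\rho|-\eta .$$

So for large $|k|$ we have $|d_+d_--|q|^2|\ge c\max|d_\pm|$, and the inverse of (3) is uniformly bounded on this line.

For each remaining $|k|$, the determinant has countably many zeros. Choose $\sigma'\in(\nu_0,2\sigma)$ so that the line avoids them. The inverse is then bounded on that line, and stays bounded for nearby $|k|$. By compactness, $k$-space splits into finitely many radial sets, each with its own line.

On each set, invert (3) by the Fourier–Laplace transform along its line. Plancherel's theorem gives a solution of $\mathcal Lr_2=F_1$ with $e^{-\sigma t}r_2\in L^2_{t,x}$ up to the end of $J_{n_*}$.

Consequently $(\partial_t-i\nabla^2+1)r_2$ is $O(e^{\sigma n\tau}\|F\|_{\mathcal Y})$ in $L^1(J_n;L^2)$. Duhamel's formula from $-\infty$ and the Strichartz estimates bound $r_2$ in $\mathcal X$. Set $\mathcal RF=r_1+r_2$. ∎

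### C. Formation of rogue waves

*Proof of Theorem 1 for $\eta>\kappa$.* Take $g(0)=1$ and $n_*\tau\ge T$, and put $u_0=2Bh\,u^h$. By (5) and (6),

$$\|u_0\|_{m,2}\le Che^{\sigma t},\qquad\|u_0\|_{m,\infty}\le Ce^{\sigma t},\qquad\int_{J_n}\|u_0\|_{m,\infty}dt\le Ch^2|\log h|\,e^{\sigma n\tau}.$$

We solve $r=\mathcal R\mathcal N(u_0+r)$ in the ball $\|r\|_{\mathcal X}\le h^2$, using

$$\|fg\|_{m,2}\le C\|f\|_{m,\infty}\|g\|_{m,2},\qquad\|fg\|_{m,2}\le Ch^{-1}\|f\|_{m,2}\|g\|_{m,2}.$$

Every term of $\mathcal N$ has degree at least two. Hence $\|\mathcal N(u_0)\|_{\mathcal Y}\le Ch^3|\log h|$, and the map has Lipschitz constant $O(h)$ on the ball. For small $h$ it is a contraction.

The resulting solution $u=u_0+r$ satisfies (a). On $J_n$, uniformly in $x$,

$$u(t,x)=2BA_n\Big(e^{i(t-n\tau)h^{-2}\nabla^2}g\Big)(x/h)+O(he^{\sigma t}).$$

First choose $\delta<1/4$ so small that the main term is below $\varepsilon/2$ for all $n\ne0$. Then let $h\to0$. Property (b) follows from $g(0)=1$. Property (c) follows because $(e^{it\nabla^2}g)(x)\to0$ as $|t|+|x|\to\infty$. ∎

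*Proof of Theorem 1 for $\eta<\kappa$.* Suppose that (a) and (c) hold. Then $Y=\sup_{t\le-\varepsilon}\|u\|_{H^2}$ is finite, and $\|\mathcal N(u)\|_{H^2}\le C\varepsilon Y$ for $t\le-\varepsilon$.

Without the delayed term, the linear generator on $(u,\bar u)$ is $-\kappa+D$, where

$$D=\begin{pmatrix}-i\rho&q\\\bar q&i\rho\end{pmatrix},\qquad D^2=-\Omega^2,\qquad\Omega^2=\rho^2-|q|^2.$$

For large $\rho$, the matrix $e^{tD}=\cos\Omega t+D\,\Omega^{-1}\sin\Omega t$ has norm at most $1+C/\rho$ for all $t$.

Let $y$ be the supremum over $t\le-\varepsilon$ of the $H^2$ norm of the part of $u$ with $|k|>k_0$. Duhamel's formula from $-\infty$ gives

$$y\le\kappa^{-1}(1+Ck_0^{-2})(\eta y+C\varepsilon Y).$$

Since $\eta<\kappa$, a large fixed $k_0$ gives $y\le C\varepsilon Y$. The part with $|k|\le k_0$ is at most $Ck_0^2\varepsilon$ by (a). Hence $Y\le C\varepsilon$ for small $\varepsilon$. The local $H^2$ estimate on $[-\varepsilon,0]$ then gives $|u(0,0)|\le C\varepsilon<1$. ∎

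Such pulses are not exceptional. To show this we use a superposition property.

**(S)** *Let $u,u'$ be solutions on $[0,T]$. For large $|x_0|$, the solution with history $u+u'(\cdot-x_0)$ exists on $[0,T]$. It differs from $u+u'(\cdot-x_0)$ by $o(1)$ in $C([0,T];H^m)$ as $|x_0|\to\infty$.*

Indeed, each cross term in $\mathcal N$ contains factors from both solutions. Both trajectories are compact in $H^m$, so these terms tend to zero in $H^m$. Gronwall's inequality gives (S).

**Corollary 1.** *Let $\eta>\kappa$. For a residual set of histories in $X$, either the solution blows up in finite time, or for every integer $j\ge1$ there is a point $(t_j,x_j)$, $t_j>j$, such that*

$$|u(t_j,x_j)|>j,\qquad|u(t,x)|<1/j\quad\text{for }\ 1/j\le|t-t_j|+|x-x_j|\le j.\tag{7}$$

*In both cases the intensity is unbounded.*

*Proof.* The set $O_j$ of histories whose solution satisfies (7) somewhere is open. Let $O$ be the interior of the set of histories that blow up.

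An open set not contained in $O$ contains a history with a global solution. Add to it the history of a $(j+1,1/(2j),j)$-rogue wave, shifted far in time so that this history is small. Translate the rogue wave far enough in space. By (S), the sum lies in $O_j$. Thus each $O\cup O_j$ is open and dense, and Baire's theorem applies. ∎

The simulations in [2] use a finite domain. Cutting off a rogue wave at a large radius produces an error that tends to zero in $H^m$ on finite time intervals. So, for any height and any seed size, the same event occurs in every sufficiently large periodic cell.

### D. Collapse

The pulses of Theorem 1 carry little power. We now raise the power just above that of the Townes profile $Q$, the positive radial solution of $\nabla^2Q-Q+Q^3=0$.

**Theorem 2.** *Let $\eta>\kappa$. Consider any history whose solution is global, for example the homogeneous state or a stationary localized structure. Every neighborhood of it in $X$ contains a nonempty open set of histories whose solutions blow up in finite time. In particular, blow-up occurs on an open dense subset of $X$.*

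We use the notation

$$(f,g)=\operatorname{Re}\int f\bar g,\quad\Lambda=1+y\cdot\nabla,\quad\mathcal H(W)=\tfrac12\|\nabla W\|_2^2-\tfrac14\|W\|_4^4,\quad\Pi(W)=\operatorname{Im}\int\bar W\nabla W .$$

For $\xi=\xi_1+i\xi_2$, put $\mathcal E=\int|\nabla\xi|^2+\int|\xi|^2e^{-|y|}$. Two published facts are needed.

**(F1) Variational property [10,12].** Let $\mathcal U_\alpha$ be the set of $W\in H^1$ with

$$\|W\|_2^2<\|Q\|_2^2+\alpha,\qquad|\mathcal H(W)|<\alpha\|\nabla W\|_2^2 .$$

After an $L^2$-preserving rescaling, a translation and a phase rotation, each $W\in\mathcal U_\alpha$ lies within $\delta(\alpha)$ of $Q$ in $H^1$. Here $\delta(\alpha)\to0$ as $\alpha\to0$.

**(F2) Spectral property [22,23].** Suppose $\xi_1\perp Q,\Lambda Q,y_jQ$ and $\xi_2\perp\Lambda Q,\Lambda^2Q,\partial_jQ$. Then

$$\mathcal B(\xi):=\int|\nabla\xi|^2+\int Q\,(y\cdot\nabla Q)(3\xi_1^2+\xi_2^2)\ge c\,\mathcal E,$$

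with a universal $c>0$. The published proof of (F2) in two dimensions is numerically assisted.

Let $\varrho$ be the decaying radial solution of $(-\nabla^2+1-3Q^2)\varrho=|y|^2Q/4$. Define

$$Q_b=(Q+b^2\varrho)e^{-ib|y|^2/4},\qquad G(v)=\nabla^2v+|v|^2v,\qquad S(v)=G(v)-v+ib\Lambda v.$$

Substitution gives $S(Q_b)=O(b^4)$, with exponential decay in $y$, and likewise for its derivatives. Since $(S(Q_b),\Lambda Q_b)=-2\mathcal H(Q_b)$, we also have $\mathcal H(Q_b)=O(b^4)$.

By (F1) and the implicit function theorem, each $W\in\mathcal U_\alpha$ has a locally unique decomposition

$$W=\lambda^{-1}e^{i\gamma}v\Big(\frac{x-x_c}\lambda\Big),\qquad v=Q_b+\xi,\qquad\xi\perp\Lambda Q_b,\ y_jQ_b,\ i\Lambda Q_b,\ i\Lambda^2Q_b.\tag{8}$$

The parameters are $C^1$ functions of $W$, and $|b|+\|\xi\|_{H^1}\le\delta(\alpha)$ after enlarging $\delta$. The Jacobian at $Q$ is triangular. Its diagonal entries are nonzero multiples of $(\Lambda Q,\Lambda Q)$, $(\partial_jQ,y_jQ)$, $(|y|^2Q,\Lambda Q)$ and $(Q,\Lambda^2Q)$, none of which vanishes.

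For a constant $K\ge4$ fixed below, set

$$\mathcal D(W)=b^{-2K}\big(\lambda+\lambda^2|\mathcal H(W)|+\lambda|\Pi(W)|\big).$$

The next lemma uses the local virial argument of Merle and Raphaël [10,11]. We give the derivation because a background field, a pump and a delayed source must all be included.

**Lemma 3.** *There are universal constants $K,\alpha_0,C_0$ with the following property. Let $M\ge1$, and let $W$ be a maximal $H^2$ solution, on a subinterval of $[t_1,t_1+M^{-2}]$ starting at $t_1$, of*

$$\partial_tW=i\nabla^2W+i\big(|V+W|^2(V+W)-|V|^2V\big)-c_0W+f,\tag{9}$$

*where $c_0$ is a constant and*

$$\|V\|_\infty+\|\nabla V\|_\infty+\|\partial_tV\|_\infty+|c_0|+\|f\|_{H^1}\le M.$$

*Maximal means that $W$ continues while $\|\nabla W\|_2$ is bounded. Suppose that at time $t_1$, for some $\alpha\le\alpha_0$,*

$$W\in\mathcal U_\alpha,\qquad b>0,\qquad M\mathcal D(W)<\alpha.\tag{10}$$

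*Then $W$ blows up at a time $T^*<t_1+M^{-2}$. Until then $W\in\mathcal U_{C_0\alpha}$ and $b>0$, and $\mathcal D(W)\to0$ as $t\to T^*$. The time $s=\int_{t_1}^t\lambda^{-2}dt$ tends to infinity, and*

$$|\lambda_s/\lambda|\le1,\qquad\lambda\le Ce^{-cs^{2/3}}.\tag{11}$$

*Proof.* The NLS rescaling by $1/M$ reduces the problem to $M=1$. We work on the maximal interval on which

$$W\in\mathcal U_{\alpha_1},\qquad b>0,\qquad\lambda+\lambda^2|\mathcal H|+\lambda|\Pi|\le b^4.\tag{12}$$

Here $\alpha_1$ is small and universal, $\alpha_0\ll\alpha_1$, and $\delta=\delta(\alpha_1)$.

*Modulation.* The profile $v$ obeys

$$v_s=iS(v)+\Big(\frac{\lambda_s}\lambda+b\Big)\Lambda v+\frac{(x_c)_s}\lambda\cdot\nabla v-i(\gamma_s-1)v+R,\qquad\|R\|_2\le C\lambda.\tag{13}$$

Differentiating the orthogonality conditions in (8) gives a linear system whose matrix is the above Jacobian up to $O(\delta)$. Hence

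$$|\lambda_s/\lambda+b|+|(x_c)_s/\lambda|+|\gamma_s-1|+|b_s|\le C(\mathcal E^{1/2}+b^4).\tag{14}$$

Next expand $\mathcal H(v)=\lambda^2\mathcal H(W)$ and $\Pi(v)=\lambda\Pi(W)$ around $Q_b$. Cubic and quartic terms in $\xi$ are $O(\delta\mathcal E)$, because $\|\xi\|_4^4\le C\|\xi\|_2^2\|\nabla\xi\|_2^2$. We obtain

$$2(G(Q_b),\xi)=\|\nabla\xi\|_2^2-\int Q^2(3\xi_1^2+\xi_2^2)+O(\delta\mathcal E+b^4),\tag{15}$$

$$(\xi_2,\nabla Q)=O(\delta\mathcal E^{1/2}+b^4).\tag{16}$$

Since $G(Q)=Q$, equation (15) gives $(\xi_1,Q)=O(\delta\mathcal E^{1/2}+b^4)$. The other scalar products in (F2) satisfy the same bound, by (8) and (16). Projecting off these finitely many directions yields

$$\mathcal B(\xi)\ge c\mathcal E-Cb^8 .$$

Pair (13) with $y_jQ_b$. By parity, the identity $(-\nabla^2+1-Q^2)(y_jQ)=-2\partial_jQ$, and (16), the bound on the velocity improves to

$$(x_c)_s/\lambda=O(\delta\mathcal E^{1/2}+b^4).$$

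*Local virial inequality.* Pair (13) with $i\Lambda Q_b$. The left side is $\frac14\|yQ\|_2^2(1+O(\delta))b_s$. The scaling and phase terms vanish by (8). The translation term and $R$ contribute $O(\delta\mathcal E+b^4)$.

The derivative $S'(Q_b)$ is symmetric, and the scaling of $G$ gives

$$S'(Q_b)\Lambda Q_b=\Lambda S(Q_b)+2G(Q_b).$$

Therefore, using (15),

$$\begin{aligned}(S(v),\Lambda Q_b)&=2(G(Q_b),\xi)+\int Q\Lambda Q\,(3\xi_1^2+\xi_2^2)+O(\delta\mathcal E+b^4)\\&=\mathcal B(\xi)+O(\delta\mathcal E+b^4).\end{aligned}$$

Thus

$$b_s\ge c\mathcal E-Cb^4.\tag{17}$$

The constants in (14) and (17) do not depend on $K$.

*Contraction.* Put $\ell=\lambda/b^K$. Use $C\mathcal E^{1/2}\le b/4+C^2\mathcal E/b$ in (14), and fix $K\ge\max(4,C^2/c)$. After reducing $\alpha_1$ if necessary, (14) and (17) give

$$\ell_s\le-b\ell/2,\qquad(\ell/b)_s\le-\ell/4,\qquad(b^{-3})_s\le3C .$$

By (10), $\ell/b\le\alpha$ at $s=0$. Hence $b$ cannot vanish at finite $s$, and

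$$\lambda\le\ell\le\alpha,\qquad s\,\ell(s)\le\int_0^s\ell\le4\alpha.\tag{18}$$

*Balance laws.* Define

$$\Phi=\tfrac14|V+W|^4-\tfrac14|V|^4-\operatorname{Re}(|V|^2\bar VW),\qquad\mathcal H_V=\tfrac12\|\nabla W\|_2^2-\int\Phi .$$

Apart from the terms $-c_0W+f$, equation (9) is the Hamiltonian flow of $\mathcal H_V$. We have $|\partial_V\Phi|\le C(|W|^2+|W|^3)$, and $\|W\|_p^p\le C\lambda^{2-p}$ for $2\le p\le6$. It follows that

$$|\mathcal H_V-\mathcal H|\le C/\lambda,\qquad|\partial_s\mathcal H_V|\le C,\qquad\big|\partial_s\|W\|_2^2\big|+|\partial_s\Pi|\le C\lambda .$$

Together with (10) and (18), these give

$$\|W\|_2^2\le\|Q\|_2^2+C\alpha,\qquad\ell|\Pi|\le C\alpha,\qquad\ell^2|\mathcal H_V|\le C\alpha.$$

Thus $\lambda+\lambda^2|\mathcal H|+\lambda|\Pi|\le C\alpha b^K$ and $W\in\mathcal U_{C_0\alpha}$. This strictly improves (12), which therefore holds throughout the lifespan.

The lifespan is at most $\int\lambda^2ds\le4\alpha<1$, so $W$ blows up. By (14), $|\lambda_s/\lambda|\le1$, so blow-up requires $s\to\infty$. Finally $b\ge c(1+s)^{-1/3}$, whence $\ell\le Ce^{-cs^{2/3}}$. Since $|\mathcal H|\le C(1+s+1/\lambda)$ and $\Pi$ is bounded, $\mathcal D\to0$. ∎

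We also need an incoming wave that reaches the region (10).

**Lemma 4.** *For each $\alpha\le\alpha_0$ there is a solution of $\partial_tU=i\nabla^2U+i|U|^2U$ on some interval $(-\infty,t_1]$ with the following properties. Its $L^4_tW^{m,4}_x$ norm is finite. There is $g_\infty\in H^m$ with $\|U-e^{it\nabla^2}g_\infty\|_{H^m}\to0$ as $t\to-\infty$. And $U(t_1)$ satisfies (10) with $M=1$.*

*Proof.* For small $b>0$, multiply $Q_b$ by a factor $1+O(b^4)$ to make $\mathcal H=0$. Then shrink it until (10) holds. By Lemma 3 with $V=c_0=f=0$, the radial NLS solution $W$ with this Schwartz datum blows up at a time $T^*$, with $\mathcal D(W)\to0$. The variance identity keeps $\|xW\|_2$ bounded.

The lens transform

$$U(t,x)=|t|^{-1}e^{i|x|^2/(4t)}W(-1/t,\,x/|t|),\qquad t<-1/T^*,$$

is again an NLS solution. It has the same mass, zero momentum and constant energy. Its $L^4_{t,x}$ norm on $(-\infty,t_1]$ equals that of $W$ on a compact time interval. This gives the first two properties [21].

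In the variable $y$ of (8), the transform multiplies $v$ by $e^{it\lambda^2|y|^2/4}$. Since $\|yv\|_2\le C/\lambda$, this changes the $H^1$ distance to $Q$ by $O(\lambda)$. It disturbs the orthogonality conditions only by $O(\lambda^2)$.

Hence $b(U)=b(W)+O(\lambda^2)$, and $\lambda(U)$ is comparable to $\lambda(W)$. It follows that $U\in\mathcal U_\alpha$, $b(U)>0$ and $\mathcal D(U)\to0$ as $t\to-1/T^*$. ∎

*Proof of Theorem 2.* If $u=e+W$ and $V=E_S+e$, then (1) takes the form (9) with $c_0=1+i\theta+z$ and

$$f=-(\partial_t-i\nabla^2+c_0)e+i\big(|V|^2V-|E_S|^2E_S\big)+zu(t-\tau).\tag{19}$$

*Step 1: a collapsing solution that emerges from $E_S$.* Take $U$ from Lemma 4 with $\alpha=\alpha_0/C_0$. Apply Lemma 1 with $n_*=0$ and with $g$ close to $g_\infty$ in $H^m$. For large $R$, solve

$$r=\mathcal R\big[\mathbf 1_{t\le-Rh^2}\,\mathcal N(u^h+r)\big].$$

By (4), (5) and the Strichartz estimate,

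$$\begin{aligned}\delta'&:=\sup_ne^{-\sigma n\tau}\|\mathbf 1_{t\le-Rh^2}u^h\|_{L^4(J_n;m,4)}\\&\le C\delta+2\|e^{it\nabla^2}g\|_{L^4((-\infty,-R);W^{m,4})}+O(h^{1/2}),\end{aligned}$$

where the constant multiplying $\delta$ depends only on $U$.

Hölder's inequality bounds the quadratic terms in $L^1(J_n;m,2)$, and the cubic terms in $L^{4/3}(J_n;m,4/3)$, by products of $L^4(J_n;m,4)$ norms. So for small $\delta'$ the map is a contraction, and $\|r\|_{\mathcal X}\le C\delta'^2$. This last constant does not depend on $g,\delta,R$ or $h$. Thus $u^*=u^h+r$ solves (2) for $t\le-Rh^2$. Continue it forward in time.

Take $e=e_0$ from (5). Because $(\partial_t-i\nabla^2)e_0=(\partial_t-i\nabla^2)u^h$ is bounded in $\|\cdot\|_{m,2}$, we have, for $t=O(h^2)$,

$$\|V\|_\infty+\|\nabla V\|_\infty\le C,\qquad\|\partial_tV\|_\infty\le C/h,\qquad\|f\|_{1,2}\le C.$$

Rescale by $W\mapsto hW(h^2t,hx)$. On $[-R,t_1+1]$, the norms of $V$, $c_0$ and $f$ that appear in Lemma 3 become $O(h)$.

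At the rescaled time $-R$, the field $W$ is $A_0e^{-iR\nabla^2}g$ plus an $H^m$ error $O(\delta'^2)$. It is as close to $U(-R)$ as we wish if we choose first $g$, then $R$ and $\delta$, and finally $h$.

The interval $(-\infty,t_1]$ splits into finitely many pieces on which $U$ is small in $L^4_tW^{1,4}_x$. Their number does not depend on $R$. On each piece the Strichartz estimates control $W-U$, and the extra terms in (9) tend to zero with $h$. Hence $W(t_1)$ is as close to $U(t_1)$ in $H^1$ as we wish. Conditions (10) are open, so Lemma 3 applies.

In the original variables we have obtained a solution $u^*$ that blows up at a time $T^*$ and tends to zero in $H^m$ as $t\to-\infty$. Near $T^*$ it has the form $e^*+W^*$, where $e^*$ is regular for $|t-T^*|\le\tau/4$. Moreover $W^*\in\mathcal U_{\alpha_0}$, $b>0$ and $\mathcal D(W^*)\to0$.

*Step 2: openness and density.* Shift time so that the history of $u^*$ is arbitrarily small. Let $u'$ be a global solution, and consider histories near that of $u'+u^*(\cdot-x_0)$. In (19) take $e=u'+e^*(\cdot-x_0)$.

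On $|t-T^*|\le\tau/4$, the delayed term only involves times before $T^*-\tau/2$. By (S) and $m\ge4$, the bound of Lemma 3 holds on this interval with one constant $M$, for all large $x_0$ and all histories sufficiently near. We may take $M^{-2}\le\tau/4$.

Choose $t_1<T^*$ so close to $T^*$ that $M\mathcal D(W^*(t_1))<\alpha_0$. By (S), $W(t_1)$ is close to a translate of $W^*(t_1)$ for large $x_0$, and so satisfies (10). By continuous dependence, (10) holds for an open set of histories, and all of them blow up.

Finally, any open subset of $X$ either consists entirely of histories that blow up or contains a history with a global solution. This proves the last assertion. ∎

### E. Statistics of the intensity

The unnormalized tail of the space–time intensity distribution is

$$\mathcal V(I)=\text{volume of }\{(t,x):0<t<T^*,\ |E(t,x)|^2>I\}.$$

**Theorem 3.** *For every history in the open sets constructed in Theorem 2, and all sufficiently large $I$,*

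$$c_*I^{-2}\le\mathcal V(I)\le CI^{-2}(\log I)^{3/2}.$$

*The constant $c_*>0$ is universal.*

*Proof.* The profile $v$ in (8) is close to $Q$, so $|v|\ge c_1$ on a set of area at least $c_1$, for a universal $c_1>0$. Put $\lambda_I=c_1/(2\sqrt I)$. When $\lambda\le\lambda_I$ and $I$ is large, $|E|^2>I$ on a set of area at least $c_1\lambda^2$.

By (11), $\lambda$ stays in $[\lambda_I/2,\lambda_I]$ for an $s$-interval of length at least $\log2$. Since $dt=\lambda^2ds$,

$$\mathcal V(I)\ge c_1(\lambda_I/2)^4\log2 .$$

For the upper bound, when $I$ is large, $|E|^2>I$ forces $t>t_1$ and $|W|^2>I/4$. Apply Chebyshev's inequality in $L^4$ for $s\le s_I$ and in $L^2$ for $s>s_I$. This gives

$$\mathcal V(I)\le CI^{-2}s_I+CI^{-1}\int_{s_I}^\infty\lambda^2ds .$$

Take $s_I=C'(\log I)^{3/2}$ with $C'$ large, and use (11). ∎

Now let the history be random. Assume that its law gives positive probability to every open subset of some ball around the homogeneous state. The ball may be arbitrarily small.

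Above threshold, the probability that the peak intensity exceeds $I$ then does not tend to zero as $I\to\infty$. By Fatou's lemma, over a sufficiently long finite observation time, the expected volume above level $I$ is at least $cI^{-2}$. The second moment of the intensity is therefore infinite, whereas a Gaussian field has an exponential intensity tail.

## III. Broad-area surface-emitting laser with a saturable absorber

The second model of [2], based on [24], is

$$\begin{aligned}\partial_tE&=[(1-i\alpha)N+(1-i\beta)n-1+i\nabla^2]E+zE(t-\tau),\\\partial_tN&=b_1[\mu-N(1+|E|^2)],\\\partial_tn&=-b_2[\gamma+n(1+s|E|^2)].\end{aligned}\tag{20}$$

In this section the symbols are the laser parameters of [2], with $b_1,b_2,s,\eta>0$. Let $C_1=N-\mu$ and $C_2=n+\gamma$ be the carrier deviations from the off state. In the definition of a rogue wave, (a) and (c) now refer to $(E,C_1,C_2)$, and (b) refers to $E$. A history includes carrier data in $H^m$.

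**Theorem 4.** *If $\eta>1+\gamma-\mu$, then (20) has $(B,\varepsilon,T)$-rogue waves for all $B,\varepsilon,T>0$. Moreover, for a residual set of histories the solution is global and $E$ satisfies (7) for every $j$. If $\eta<1+\gamma-\mu$, there is no $(1,\varepsilon,T)$-rogue wave for sufficiently small $\varepsilon$.*

For $\mu=1.42$ and $\gamma=0.5$, as in [2], the threshold is $0.08$. The value used there is $\eta=0.75$.

*Proof.* With $\kappa=1+\gamma-\mu$, $\omega=\alpha\mu-\beta\gamma$ and $q=0$, the system reads

$$\begin{aligned}\mathcal LE&=[(1-i\alpha)C_1+(1-i\beta)C_2]E,\\(\partial_t+b_1)C_1&=-b_1(\mu+C_1)|E|^2,\\(\partial_t+b_2)C_2&=-b_2s(C_2-\gamma)|E|^2 .\end{aligned}$$

All right-hand sides are polynomials whose terms have degree at least two. The operators $\partial_t+b_j$ are inverted by integration from $-\infty$. These inverses map the $L^1(J_n;m,2)$ part of $\mathcal Y$ boundedly to the $L^\infty(J_n;m,2)$ part of $\mathcal X$. The contraction in Theorem 1 uses only those parts, so it applies to $(u_0,0,0)+r$.

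In the nonexistence proof, let $Y$ include the carriers. The same integration bounds their $H^2$ norms by $C\varepsilon Y$, and the rest is unchanged.

Property (S) and Corollary 1 also carry over. It remains to exclude blow-up.

The carrier equations keep $N$ and $n$ bounded. So $E$ solves a Schrödinger equation with a bounded potential, and on bounded time intervals $E\in L^\infty_tL^2_x\cap L^3_tL^6_x$. Let $y(t)$ be the norm of $\nabla E$ in this space on $[0,t]$. Differentiating the carrier equations gives

$$\|\nabla N\|_3+\|\nabla n\|_3\le C+C\int_0^t\|E\|_6\|\nabla E\|_6\,dt'\le C(1+y(t)).$$

The Strichartz estimate for $\nabla E$ then gives

$$y(t)\le C+C\int_0^t(1+\|E\|_6)\,y\,dt' .$$

Hence $y$ is bounded. Since $W^{1,6}\subset L^\infty$, we obtain $E\in L^3_tL^\infty_x$.

The $H^m$ norm of $(E,C_1,C_2)$ obeys a linear differential inequality with coefficient $C(1+\|E\|_\infty^2)$ and a delayed source. It therefore stays finite. ∎

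## IV. Conclusion

In both cavities, delayed feedback produces isolated two-dimensional rogue waves of arbitrary height when $\eta>\kappa$, and cannot do so when $\eta<\kappa$. The proof uses only the operator $\mathcal L$ and the absence of constant and linear terms in a polynomial nonlinearity. It therefore covers every model of this form, with any finite number of damped material variables as in Section III. This establishes, for that class, the universality suggested in [2].

The nonlinearity decides what happens generically above threshold. The laser emits infinitely many pulses of unbounded height. The Kerr cavity collapses, so loss and pumping do not protect it from the two-dimensional NLS singularity. Only Theorems 2 and 3 depend on the numerically assisted property (F2).

These results concern the models as written, whose feedback has unlimited spatial bandwidth. A filter or a numerical grid removes the short waves that the construction uses. We have not derived the stationary histograms of [2], estimated waiting times, or treated the case $\eta=\kappa$. Extreme events that grow out of a large-amplitude background are not excluded below threshold.
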